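\documentclass[aps,prb,twocolumn,amsfonts,amssymb,10pt]{revtex4-2}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathcal R}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\rt}{\tilde r}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title{Exact decay laws for the mutual robustness of magic in the critical Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the mutual robustness of magic between two blocks of the critical quantum Ising chain decays with their distance $r$. For all block sizes of at least two sites, and for almost every choice of on-site Pauli axes, the decay is exactly $r^{-1/4}$. The amplitude is negative for half of these choices. In the axes of the Hamiltonian, and again for all block sizes, the mutual robustness is either asymptotic to a positive multiple of $r^{-1/4}$ or is $O(r^{-5/4})$. We decide this alternative for every partition of at most four sites. The exponent is $1/4$ for $3+1$ sites. For $2+2$ sites the order parameter drops out beyond a finite distance, the robustness has a closed form, and the exponent is $2$. The same laws hold for the ground state of a ring and for the infinite chain at low temperature, with $r$ replaced by the conformal distance. The thermal crossover therefore has dynamical exponent $z=1$.
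\end{abstract}

\maketitle

\section{Introduction}

Fault-tolerant quantum computers treat stabilizer operations as cheap and pay for everything else. The costly resource is called magic~\cite{BK}, and its distribution in many-body states has become a way to characterize phases and critical points. For pure states this program rests largely on stabilizer R\'enyi entropies~\cite{LOH}.

Subsystems are mixed and need a different measure. The robustness of magic (RoM)~\cite{HC} is a faithful one, but it is defined by a linear program of superexponential size~\cite{HG,HHY}. Its behavior for one or two spins of the Ising chain was studied in Ref.~\cite{Sarkar}. Timsina \emph{et al.}~\cite{Timsina} reached two blocks of up to four sites each by Monte Carlo tomography. On critical rings of up to $128$ sites, they fitted the decay of the mutual robustness with exponents $0.22(2)$ for $2+2$ sites and $0.35(1)$ for $4+4$ sites. They also found a thermal crossover with exponent near $0.75$. How these numbers relate to the Ising scaling dimensions was left open.

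Decay laws are known for other quantities, including two-point mana~\cite{WCS}, two-site nonlocal nonstabilizerness~\cite{QW}, and stabilizer R\'enyi moments~\cite{JN}. The last work shows that an on-site rotation can change the exponent. Lyu \emph{et al.}~\cite{Lyu} found numerically that a different notion of bipartite magic dies at finite separation. The death of magic at high temperature has been proved~\cite{BLMT,PZC} and located numerically for this chain~\cite{Lyu}, and we do not revisit it. To our knowledge, no exponent has been derived for the mutual robustness itself.

In this work, we derive such exponents. The RoM is piecewise linear, so its decay depends on whether an optimal witness couples to the order parameter. We prove that the coupling is present for every block size from two sites up, in almost every local frame. In the frame of the Hamiltonian the spin-flip symmetry is a Pauli operator, and the coupling can vanish exactly. We show that both outcomes occur there.

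Section~\ref{sec:pre} fixes the setting and states four lemmas. Section~\ref{sec:res} treats blocks of any size, then small partitions, then temperature. We conclude in Sec.~\ref{sec:con}. The lemmas are proved in the appendices. All decimals below are values of closed formulas.

\section{Preliminaries}\label{sec:pre}

\subsection{Stabilizer states and robustness of magic}

Let $\sigma_i$ run over the pure stabilizer projectors. A \emph{witness} is a Hermitian $W$ with $|\tr W\sigma_i|\le1$ for all $i$. Witnesses form a bounded polytope. For Hermitian $\omega$, the RoM is~\cite{HC}
\begin{equation}\label{rom}
\R(\omega)=\min\Big\{\|\mathbf x\|_1:\omega=\sum_ix_i\sigma_i\Big\}=\max_W\tr W\omega .
\end{equation}
It is a Clifford-invariant norm. A state has $\R=1$ if it is a stabilizer mixture, and $\R>1$ otherwise, in which case we call it magic. Partial traces do not increase $\R$, and tensoring with a stabilizer mixture leaves it unchanged. The mutual robustness is~\cite{Timsina}
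\begin{equation}
\MR=\log_2\R(\rho_{AB})-\log_2\R(\rho_A\otimes\rho_B).
\end{equation}

We use two standard facts. First, any signed sum of pairwise anticommuting Pauli strings is a witness, because a stabilizer state gives a nonzero value to at most one term.

Second, single out some qubits as \emph{flags} and write $\omega=\sum_{f,f'}|f\rangle\langle f'|\otimes\omega_{ff'}$. Measuring the flags of a stabilizer state leaves stabilizer states. Hence $\sum_f|f\rangle\langle f|\otimes W_f$ is a witness whenever each $W_f$ is, and
\begin{equation}\label{flag}
\R(\omega)\ge\sum_f\R(\omega_{ff}),
\end{equation}
with equality for block-diagonal $\omega$. This reduction underlies the formula for X-states in Ref.~\cite{Xstate}; see also Ref.~\cite{HG}.

\subsection{Model and geometry}

The critical Hamiltonian is
\begin{equation}
H=-\sum_j(Z_jZ_{j+1}+X_j).
\end{equation}
The blocks are $A=\{1-\ell_A,\dots,0\}$ and $B=\{r,\dots,r+\ell_B-1\}$. We treat three states together, each with its own conformal distance:
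\begin{equation}\label{rt}
\rt=\begin{cases}
r&\text{infinite chain, ground state},\\
\frac L\pi\sin\frac{\pi r}L&\text{ring of $L$ sites, ground state},\\[2pt]
\frac{2\beta}\pi\sinh\frac{\pi r}{2\beta}&\text{infinite chain, Gibbs state}.
\end{cases}
\end{equation}
All limits are $r\to\infty$ at fixed $\ell_A,\ell_B$. They are uniform in $L\ge2r$, and in $\beta\ge r/K$ for any fixed $K$.

We write $m=2/\pi$ and $C=\ev{Z_0Z_r}$. The block parities are $P_A=\prod_{j\in A}X_j$ and $P_B$. Let $\rho_0$ be the product of the two block states in the ground state of the infinite chain, and let $R_0=\R(\rho_0)$.

\subsection{Analytical techniques}

\subsubsection{Calculation of the density matrix}

\begin{lemma}\label{l:rdm}
There is a Hermitian operator $\delta$, independent of $r$, $L$ and $\beta$, such that
\begin{align}
\rho_{AB}&=\rho_0+C\delta+O(r^{-5/4}),\\
\rho_A\otimes\rho_B&=\rho_0+O(r^{-2}).
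\end{align}
Here $C\sim a_\sigma\rt^{-1/4}$ with $a_\sigma=0.6450\ldots$. Conjugation by $P_A$ fixes $\rho_0$ and reverses the sign of $\delta$.

For every $T\subseteq A\cup B$, the expansion of $\rho_0$ contains a Pauli string with support exactly $T$. The same holds for $\delta$ whenever $T$ meets both blocks.
\end{lemma}

The form of $C$ is the familiar conformal one. What we need in addition is control of the whole density matrix.

\subsubsection{Calculation of RoM}

\begin{lemma}\label{l:strict}
If $\tau$ is magic, then $\R(\rho\otimes\tau)>\R(\rho)$ for every state $\rho$.
\end{lemma}

Strict increase of this kind is also considered in Ref.~\cite{BH}. We give a short proof and claim no priority for the statement.

The next lemma says when coherence between flag sectors is free. Suppose each diagonal block $\omega_{ff}$ comes with an optimal decomposition. An \emph{$\epsilon$-link} from $f$ to $f'$ is a pair $(\phi,\psi)$ of members of one product basis of $X$ or $Z$ eigenstates, such that $\phi$ has weight at least $\epsilon>0$ in $\omega_{ff}$ and $\psi$ has weight at least $\epsilon$ in $\omega_{f'f'}$.

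\begin{lemma}\label{l:link}
Let $\omega$ be real. Suppose that, for every nonzero off-diagonal block, the matrices $|\phi\rangle\langle\psi|$ of its $\epsilon$-links span all real matrices. Then Eq.~\eqref{flag} is an equality whenever the off-diagonal blocks have norm at most $c\epsilon$. The constant $c>0$ depends only on the number of qubits.
\end{lemma}

Finally, let $\omega$ be a real, Hermitian, swap-symmetric operator on two qubits. It is determined by its moments
\begin{equation}\label{mom}
(t,x,z,u,v,w,y),
\end{equation}
the traces of $\omega$ against $II$, $XI$, $ZI$, $ZZ$, $XX$, $XZ$ and $YY$.

\begin{lemma}\label{l:two}
$\R(\omega)=x+w+|u|$ if all the weights $a_i$ of Eq.~\eqref{wa} are nonnegative, or if all the weights $b_i$ of Eq.~\eqref{wb} are. In the first case, an optimal decomposition gives the states $|00\rangle$, $|0{+}\rangle$, $|{+}0\rangle$, $|{+}{+}\rangle$ the weights $a_1,a_2,a_2,a_3$.
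\end{lemma}

\section{Results and Discussions}\label{sec:res}

\subsection{Blocks of any size}

Magic depends on the Pauli axes chosen on each site. A \emph{frame} is an element $U=\bigotimes_jU_j$ of $SU(2)^{A\cup B}$. We write $\MR_U$ for the mutual robustness of $U\rho_{AB}U^\dagger$. The frame of the Hamiltonian is $U=1$.

\begin{theorem}\label{t:gen}
Let $\ell_A,\ell_B\ge2$. For Haar-almost every frame $U$,
\begin{equation}
\MR_U\sim c(U)\,\rt^{-1/4},\qquad c(U)\ne0 .
\end{equation}
The frames with $c(U)<0$ have measure $1/2$.
\end{theorem}

\begin{proof}
\emph{Step 1: both factors of $\rho_0$ are magic in every frame.} This also follows from a criterion of Ref.~\cite{Lyu}; here is a direct argument.

It suffices to treat two neighboring spins. Their Bloch vectors have length $m$. Their correlation matrix $M$ has singular values $m$, $4m^2/3$ and $m/3$, in decreasing order, by Eq.~\eqref{vals}. Let $e_1,e_2,e_3$ be the axes on the first spin. Let $mn_i$ be the absolute components of its Bloch vector, with $n_1$ the largest.

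Fix $k\in\{2,3\}$. Take the two Pauli operators of the first spin along $e_i$ with $i\ne k$. Take also the one along $e_k$, multiplied by each of the three Pauli operators of the second spin. These five anticommute, so $\R\ge m\sum_{i\ne k}n_i+|Me_k|$.

Now add the two bounds. We have $2n_1+n_2+n_3\ge2$, as one sees by squaring. Also, $|Me_2|+|Me_3|$ is at least the sum of the two smallest singular values. Thus
\[
2\R\ge2m+m/3+4m^2/3>2.02 .
\]

\emph{Step 2: the optimal witness is almost surely unique.} Let $V_T$ be the real span of the Pauli strings with support exactly $T$. Under conjugation by frames, the $V_T$ are irreducible and pairwise inequivalent. The orbit of an operator therefore spans the sum of those $V_T$ in which it has a component. By Lemma~\ref{l:rdm}, the orbit of $\rho_0$ spans all Hermitian operators.

For distinct vertices $W,W'$ of the witness polytope, the function $U\mapsto\tr[(W-W')U\rho_0U^\dagger]$ is thus analytic and not identically zero. It vanishes only on a null set. There are finitely many vertices, so for almost every $U$ a single vertex $W_U$ is optimal for $U\rho_0U^\dagger$. It stays optimal for nearby operators. Lemma~\ref{l:rdm} then gives the stated asymptotic form, with
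\begin{equation}
c(U)=\frac{a_\sigma\tr(W_UU\delta U^\dagger)}{\R(U\rho_0U^\dagger)\ln2},
\end{equation}
provided this number is nonzero.

\emph{Step 3: it is almost surely nonzero.} For a fixed vertex $W$, the function $U\mapsto\tr(WU\delta U^\dagger)$ vanishes either on a null set or identically. In the second case, Lemma~\ref{l:rdm} shows that $W$ is orthogonal to every $V_T$ with $T$ meeting both blocks. Then $W=W_A\otimes1+1\otimes W_B$. We show that such a witness is never optimal.

Let $\mu_A\pm\nu_A$ be the extreme values of $W_A$ on stabilizer states, and define $\mu_B\pm\nu_B$ likewise. Testing $W$ on product states gives $|\mu_A+\mu_B|+\nu_A+\nu_B\le1$. By Eq.~\eqref{rom}, any states $\rho,\tau$ then satisfy
\begin{align*}
\tr[W(\rho\otimes\tau)]&\le\mu_A+\mu_B+\nu_A\R(\rho)+\nu_B\R(\tau)\\
&\le\max\{\R(\rho),\R(\tau)\}.
\end{align*}
For the two factors of $U\rho_0U^\dagger$, this is strictly less than $\R(\rho\otimes\tau)$, by Step 1 and Lemma~\ref{l:strict}. Hence $c(U)\ne0$ almost surely.

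\emph{Step 4: the sign.} Multiplying $U$ on the right by $\bigotimes_{j\in A}iX_j$ preserves Haar measure and $U\rho_0U^\dagger$. It reverses $U\delta U^\dagger$, and hence $c(U)$.
\end{proof}

The exponent is twice the scaling dimension $1/8$ of the order parameter, whatever the block sizes. It appears for almost every tilt of the axes, however small. The theorem also shows that the inequality $\MR\ge0$, stated in Ref.~\cite{Timsina}, does not hold for general states.

The frame $U=1$ may belong to the exceptional null set, so it needs its own statement. Define
\begin{equation}
\lambda=\max\{\tr W\delta:\ W\text{ is optimal for }\rho_0\}.
\end{equation}

\begin{theorem}\label{t:std}
In the frame of the Hamiltonian, $\lambda\ge0$ for all $\ell_A,\ell_B\ge1$. If $\lambda>0$, then
\begin{equation}
\MR\sim\frac{a_\sigma\lambda}{R_0\ln2}\,\rt^{-1/4}.
\end{equation}
If $\lambda=0$, then $\MR=O(r^{-5/4})$.
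\end{theorem}

\begin{proof}
Conjugation by the Pauli string $P_A$ permutes the optimal witnesses of $\rho_0$ and reverses $\tr W\delta$. Hence $\lambda\ge0$.

Since $\R$ is a maximum of finitely many linear functions, $\R(\rho_0+s\delta)=R_0+\lambda s$ exactly for small $s\ge0$. Since $\R$ is a norm, Lemma~\ref{l:rdm} gives
\[
\R(\rho_{AB})-\R(\rho_A\otimes\rho_B)=\lambda C+O(r^{-5/4}).
\]
Both claims follow on taking logarithms.
\end{proof}

No partition can therefore have an asymptotic exponent below $1/4$, or strictly between $1/4$ and $5/4$. In particular, the value $0.35$ fitted for $4+4$ sites is not the asymptotic ground-state exponent.

\subsection{Partitions of at most four sites}

We now work in the frame of the Hamiltonian. Label the sites of a two-site block $1,2$, with site $2$ facing the other block. A real Clifford unitary turns the block into a flag qubit, which records $X_1X_2$, and a data qubit with Pauli operators
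\begin{equation}
\sX=Z_1Z_2,\qquad\sZ=X_1,\qquad\sY=i\sX\sZ .
\end{equation}
Put $\Pi^\pm=(1\pm X_1X_2)/2$ and
\begin{align}
E&=\Pi^+(1-\sZ)=\tfrac12(1-X_1)(1-X_2),\\
D&=\Pi^+(\sX+\sZ-1)=\tfrac12(Z_1Z_2-Y_1Y_2)-E .
\end{align}
On $B$ we use the mirror images of these operators. Let $y_\pm=\ev{\Pi_A^\pm\sY_A\,\Pi_B^\mp\sY_B}$.

\begin{theorem}\label{t:small}
In the frame of the Hamiltonian the following hold.

(a) For $1+1$ and $2+1$ sites, $\MR=0$ for all sufficiently large $r$.

(b) For $2+2$ sites and all sufficiently large $r$,
\begin{align}
\R(\rho_{AB})={}&1+\ev{D_A}+\ev{D_B}-\ev{E_AD_B}\nonumber\\
&+|y_+|+|y_-| .\label{closed}
\end{align}
Consequently $\lambda=0$ and
\begin{equation}\label{r2}
\MR\sim\frac{\big(1-\frac8{3\pi}\big)^2}{\pi^2R_0\ln2}\,\rt^{-2}\simeq2.165\times10^{-3}\,\rt^{-2}.
\end{equation}
Here $R_0=1+(5m/3-p)(2+m-p)\simeq1.5428$, with $p=1/2+2m^2/3$.

(c) For $3+1$ sites, $R_0=4/\pi+32/(9\pi^2)$ and $\lambda\ge23/64$. The exponent is therefore exactly $1/4$.
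\end{theorem}

\begin{proof}
In the ground state of the infinite chain, the two flag sectors of a two-site block are $\rho_\pm=(p_\pm+x_\pm\sX+z_\pm\sZ)/2$. By Eq.~\eqref{vals}, $p_+=p$, $p_-=1-p$, and
\[
(x_+,z_+)=(2m/3,\,m),\qquad(x_-,z_-)=(m/3,\,0).
\]
Write $[\phi]=|\phi\rangle\langle\phi|$. Since $x_-\simeq0.212<p_-\simeq0.230$, the operator $\rho_-$ lies in the interior of the cone of stabilizer mixtures. In particular, it is a combination of $[0],[1],[+],[-]$ with strictly positive weights. The other sector is
\begin{equation}\label{plus}
\rho_+=(z_+-N)[0]+(x_+-N)[+]-N[1]-N[-],
\end{equation}
with $N=(x_++z_+-p_+)/4\simeq0.073$. The signs of these weights are the values of the witness $\sX+\sZ$, so the decomposition is optimal. We also use that
\begin{equation}\label{span}
|0\rangle\langle0|,\quad|0\rangle\langle1|,\quad|+\rangle\langle+|,\quad|+\rangle\langle-|
\end{equation}
span the real $2\times2$ matrices.

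\emph{(a)} For $1+1$ sites, $\rho_0$ is a product of two interior points of the octahedron. It is thus an interior point of the stabilizer polytope, and $\R=1$ nearby.

For $2+1$ sites, take $X_r$ as a second flag. For large $r$, the diagonal blocks are real and close to positive multiples of $\rho_\pm$, so their decompositions keep the signs found above. Parity symmetry allows coherence only between a $\rho_+$ block and a $\rho_-$ block. By Eq.~\eqref{span}, Lemma~\ref{l:link} applies. Hence $\R(\rho_{AB})=1+\ev{D_A}=\R(\rho_A\otimes\rho_B)$.

\emph{(b)} Let $\omega$ be any real state near $\rho_0$ that commutes with $P_AP_B$ and is invariant under the reflection exchanging the blocks. Both $\rho_{AB}$ and $\rho_A\otimes\rho_B$ qualify for large $r$. We first find optimal decompositions of the four diagonal blocks.

The $(++)$ block is swap symmetric. For $\rho_+\otimes\rho_+$ all weights $a_i$ are strictly positive (Table~\ref{tab}), and they remain so nearby. By Lemma~\ref{l:two}, the witness $\sX_A+\sZ_A(\sZ_B+\sX_B)$ is optimal.

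The $(--)$ block lies in the interior of the stabilizer cone. Its RoM is its trace, and all products of $X$ or $Z$ eigenstates can be given weights bounded away from zero.

The $(+-)$ block equals $\omega'+y_+\sY_A\sY_B/4$, where $\omega'$ lies in the span of the sixteen real product projectors. For $\rho_+\otimes\rho_-$, all sixteen weights can be taken nonzero, with the signs of Eq.~\eqref{plus}. These signs persist for $\omega'$. The remaining term is a signed sum of four Bell projectors of total absolute weight $|y_+|$. The cost of this decomposition equals the value of the witness $\sX_A+\sZ_A+\operatorname{sgn}(y_+)\sY_A\sY_B$, so it is optimal. The $(-+)$ block is its mirror image.

Only the coherences between $(++)$ and $(--)$, and between $(+-)$ and $(-+)$, can be nonzero. Let $\alpha,\eta\in\{0,+\}$, and let a prime denote either member of the same one-qubit basis. For some fixed $\epsilon>0$, the first coherence has the links $(|\alpha\eta\rangle,|\alpha'\eta'\rangle)$ and the second has the links $(|\alpha\eta'\rangle,|\alpha'\eta\rangle)$. Both families span the real $4\times4$ matrices, by Eq.~\eqref{span} and its transpose. Lemma~\ref{l:link} shows that $\R(\omega)$ is the sum of the four block values.

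Leaving out $|y_\pm|$, the $(++)$ block contributes the expectation of
\[
\Pi_A^+\Pi_B^++D_A\Pi_B^++\Pi_A^+D_B-E_AD_B .
\]
The other three contribute that of
\[
1+D_A+D_B-\Pi_A^+\Pi_B^+-D_A\Pi_B^+-\Pi_A^+D_B .
\]
Their sum gives Eq.~\eqref{closed}. For the real product state $y_\pm=0$, so
\begin{equation}
\R(\rho_{AB})-\R(\rho_A\otimes\rho_B)=-\ev{E_AD_B}_c+|y_+|+|y_-| ,
\end{equation}
where $c$ denotes the connected part. By Eq.~\eqref{eps}, this equals $(1-4m/3)^2/(\pi\rt)^2+O(r^{-3})$. The value of $R_0$ follows from $\ev D=5m/3-p$ and $\ev E=p-m$.

\emph{(c)} The single site is a stabilizer mixture, so $R_0$ is the RoM of the three-site block. Label its sites $1,2,3$, with site $3$ facing $B$. Take $X_1X_2X_3=\varsigma=\pm1$ as the flag. Take two data qubits with $(\sZ,\sX)=(X_1,Z_1Z_2)$ and $(X_3,Z_2Z_3)$, which are swapped by reflection of the block. By Eq.~\eqref{vals}, twice the block $\varsigma$ has the moments
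\begin{equation}\label{three}
\begin{aligned}
t&=1+\varsigma\tfrac{256}{135}m^3,& x&=m+\varsigma\tfrac8{15}m^2,\\
z&=m+\varsigma\tfrac43m^2,& u&=\tfrac{16}{15}m^2+\varsigma m,\\
v&=\tfrac43m^2+\varsigma\tfrac15m,& w&=\tfrac89m^2+\varsigma\tfrac13m,\\
y&=-\tfrac4{45}m^2-\varsigma\tfrac13m .
\end{aligned}
\end{equation}
Table~\ref{tab} shows that Lemma~\ref{l:two} applies to both blocks. Averaging $x+w+|u|$ over $\varsigma$ gives $R_0=2m+8m^2/9$.

Now consider
\begin{align*}
W={}&Z_1Z_2+X_2+X_1Z_2Z_3\\
&\pm X_1Z_2X_3Z_r\pm Z_1Y_2Y_3Z_r .
\end{align*}
Its five terms anticommute, so it is a witness. It is optimal, since $\tr W\rho_0=2m+8m^2/9$. With suitable signs, Eq.~\eqref{dvals} gives $\tr W\delta=15/64+1/8=23/64$.
\end{proof}

Part (a) parallels the death of two-point mana at finite distance~\cite{WCS}. In part (b), the exponent $2$ is twice the scaling dimension of the energy operator.

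Equation~\eqref{r2} looks very different from the fitted exponent $0.22(2)$. One more witness explains why. Label the sites of $A$ by $1,2$ and those of $B$ by $3,4$. Each of
\begin{align*}
T_1&=Z_1Z_2+X_1(X_4+Z_3Z_4)+Z_1X_2Z_3,\\
T_2&=Z_1Z_2+X_2(X_4+Z_3Z_4)+X_1Z_2Z_3
\end{align*}
is a sum of anticommuting strings that commute with $P_AP_B$. Use $(T_1+T_2)/2$ in the sector $P_AP_B=1$, and $\sX_A+\sZ_A$ and $\sX_B+\sZ_B$ in the blocks $(+-)$ and $(-+)$. This gives a lower bound on $\R(\rho_{AB})$ at every distance. By Eq.~\eqref{dvals}, its leading terms are
\begin{equation}
R_0+\tfrac14C-p_-(p_--x_-).
\end{equation}
The subtracted constant is only $4.05\times10^{-3}$, and $C/4$ falls to this value at $\rt\simeq2.5\times10^6$. This leading-order estimate indicates that simulations see the $r^{-1/4}$ term as a very long transient. No theorem above relies on it.

\subsection{Temperature dependence}

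The amplitudes found above do not depend on which state in Eq.~\eqref{rt} is used. The thermal crossover follows by taking a ratio.

\begin{corollary}
On the infinite chain, uniformly for bounded $\xi=\pi r/(2\beta)$,
\begin{equation}
\frac{\MR(r,\beta)}{\MR(r,\infty)}\longrightarrow\Big(\frac{\xi}{\sinh\xi}\Big)^{\theta}.
\end{equation}
Here $\theta=1/4$ in almost every frame for all $\ell_A,\ell_B\ge2$. In the frame of the Hamiltonian, $\theta=1/4$ whenever $\lambda>0$, and $\theta=2$ for $2+2$ sites.
\end{corollary}

Following Ref.~\cite{Timsina}, let $\bar\beta$ be the largest $\beta$ at which the mutual robustness has lost a fixed fraction of its ground-state value. The limiting function decreases strictly from $1$ to $0$, so $\bar\beta/r$ tends to a positive constant. The dynamical exponent is therefore $z=1$, as expected for the Ising class. For $\theta=1/4$ and a loss of $15\%$, the constant is about $0.75$.

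\section{Conclusions}\label{sec:con}

The decay of the mutual robustness is governed by the scaling dimensions of the Ising theory. For all blocks of at least two sites, the exponent is $1/4$ in almost every frame. In the frame of the Hamiltonian it is either $1/4$ or at least $5/4$, and the exactly solved $3+1$ and $2+2$ partitions realize both cases. In each case where we determine the exponent, temperature enters only through $r/\beta$.

Two questions remain open. In the frame of the Hamiltonian, we have not decided whether $\lambda>0$ for partitions of five or more sites, including $4+4$. By Theorem~\ref{t:std}, this is a finite linear program with exactly known data and needs no extrapolation in distance. We have also not treated finite rings at positive temperature, where the state mixes several fermionic sectors.

\appendix

\section{The reduced density matrix}

\emph{Product formula.} Introduce Majorana operators by $X_j=i\gamma_{2j-1}\gamma_{2j}$ and $Z_jZ_{j+1}=i\gamma_{2j}\gamma_{2j+1}$. Operators that are odd under the global spin flip have zero expectation. Even ones obey Wick's theorem, with $\ev{i\gamma_n\gamma_{n'}}=\mathcal G(n'-n)$ for $n\ne n'$~\cite{LSM,Pfeuty,BM}. The kernel vanishes for even arguments.

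For the three cases of Eq.~\eqref{rt}, set
\[
d(n)=n,\qquad\tfrac{2L}\pi\sin\tfrac{\pi n}{2L},\qquad\tfrac{4\beta}\pi\sinh\tfrac{\pi n}{4\beta},
\]
so that $d(2r)=2\rt$. In the two ground states, $\mathcal G(n)=m/d(n)$ for odd $n$.

For a set $S=\{n_1<\dots<n_{2k}\}$, put $\gamma_S=i^k\gamma_{n_1}\cdots\gamma_{n_{2k}}$. Give $n$ the charge $q_n=(-1)^n$. Then $\ev{\gamma_S}=0$ unless $S$ is neutral. For neutral $S$ and the kernel $m/d$,
\begin{equation}\label{cg}
\ev{\gamma_S}=m^{k}\prod_{\substack{n<n'\\ n,n'\in S}}d(n'-n)^{q_nq_{n'}} .
\end{equation}
Indeed, the Pfaffian and the product are both antisymmetric under reordering the points. When odd and even points are listed alternately, their equality is Cauchy's determinant identity in its rational, trigonometric or hyperbolic form. This structure is well known for the critical chain; see for example Refs.~\cite{Raj,JN}.

On the infinite chain at zero temperature, Eq.~\eqref{cg} gives
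\begin{equation}\label{vals}
\begin{gathered}
\ev{X_1}=\ev{Z_1Z_2}=m,\\
\ev{Z_1X_2Z_3}=-\ev{Y_1Y_2}=\tfrac13m,\\
\ev{X_1X_2}=\ev{Z_1Z_3}=\tfrac43m^2,\\
\ev{X_1X_3}=\tfrac{16}{15}m^2,\quad\ev{Z_1Z_2X_3}=\tfrac89m^2,\\
\ev{Y_1Y_3}=-\tfrac4{45}m^2,\quad\ev{Y_1Y_2X_3}=-\tfrac8{15}m^2,\\
\ev{Y_1X_2Y_3}=-\tfrac15m,\quad\ev{X_1X_2X_3}=\tfrac{256}{135}m^3 .
\end{gathered}
\end{equation}

\emph{Positive temperature.} For odd $n$, the thermal kernel is~\cite{BM}
\begin{align*}
\mathcal G(n)&=m\int_0^{\pi/2}\tanh(2\beta\sin k)\sin(nk)\,dk\\
&=\frac mn\int_0^{2\beta}\cos\Big(n\arcsin\frac s{2\beta}\Big)\frac{ds}{\cosh^2s},
\end{align*}
where the second line follows by parts. Replacing the arcsine by its argument and extending the integral to infinity gives exactly $m/d(n)$. Since $|\arcsin s-s|\le s^3$ on $[0,1]$, the error is $O(\beta^{-3})=O(r^{-3})$, uniformly in $n$.

Every correlator on $A\cup B$ is zero or, up to sign, a determinant of size $O(r)$ built from this kernel. The true matrix is a contraction, being a submatrix of a covariance matrix. The error matrix has operator norm $O(r^{-2})$ and trace norm $O(r^{-3/2})$. On the segment between the two matrices, the adjugate has norm at most $(1+O(r^{-2}))^{O(r)}=O(1)$. The determinants therefore differ by $O(r^{-3/2})$. This is within the error of Lemma~\ref{l:rdm}, so we may use Eq.~\eqref{cg} for long strings in all three cases.

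\emph{Proof of Lemma~\ref{l:rdm}.} Contractions inside a block differ by $O(r^{-2})$ from their values on the infinite chain at zero temperature. Contractions between blocks are $O(1/r)$. For strings that are even on both blocks, the latter occur in pairs. Such strings thus agree with $\rho_0$ up to $O(r^{-2})$. This also proves the claim for $\rho_A\otimes\rho_B$.

A string that is odd on both blocks is $Z_0Z_r$ times even operators on $A$ and on $B$. Up to a sign independent of $r$, it is therefore $\gamma_S$ with
\[
S=S_A\cup I\cup(2r-1-S_B),\qquad I=\{1,\dots,2r-2\}.
\]
Here $S_A$ and $S_B$ are fixed sets of nonpositive integers, each of odd size. Neutrality means that they have the same odd charge $Q$.

Let $f(n)=\ln[d(n)/n]$. This function is smooth and even, with $f(0)=0$. On the relevant range, $f^{(j)}=O(r^{-j})$ for $j\le3$. In Eq.~\eqref{cg}, a point $n$ of $S_A$ or $S_B$ interacts with $I$ through the $q_n$th power of
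\[
\prod_{k=1}^{r-1}\frac{d(2k-n)}{d(2k-1-n)}=c_n\,\rt^{1/2}\,[1+O(1/r)],
\]
where $c_n=\Gamma(\frac{1-n}2)/\Gamma(1-\frac n2)$. To see this, note that for $d(n)=n$ the product is a ratio of Gamma functions. The correction from $f$ has logarithm $f(2r)/2+O(1/r)$.

The two sets interact with each other through $(2\rt)^{-Q^2}[1+O(1/r)]$. So $\ev{\gamma_S}/\ev{\gamma_I}$ scales as $\rt^{\,Q-Q^2}$. The correlator $C$ corresponds to $S_A=S_B=\{0\}$. Dividing by it gives
\begin{equation}\label{odd}
\frac{\ev{\gamma_S}}C=\begin{cases}\kappa(S_A)\kappa(S_B)+O(1/r),&Q=1,\\ O(r^{-2}),&Q\ne1,\end{cases}
\end{equation}
with
\[
\kappa(S)=\frac{m^{(|S|-1)/2}}{c_0}\prod_{n\in S}c_n^{q_n}\prod_{n<n'}(n'-n)^{q_nq_{n'}}>0 .
\]
Define $\delta$ by $\tr\delta\gamma_S=\kappa(S_A)\kappa(S_B)$ for $Q=1$, and by zero on all other strings. It is odd under $P_A$.

For $d(n)=n$, it is known that $C\sim a_\sigma r^{-1/4}$~\cite{Pfeuty}. For general $d$, Eq.~\eqref{cg} multiplies this by $\exp\sum_{k=0}^{2r-1}(-1)^kF(k)$, with $F(k)=(2r-k)f(k)$. We have $F(0)=F(2r)=0$ and $F'''=O(r^{-2})$. By the Euler--Boole formula, the sum is
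\[
\tfrac14[F'(2r)-F'(0)]+O(1/r)=-\tfrac14f(2r)+O(1/r).
\]
Hence $C\sim a_\sigma\rt^{-1/4}$. Together with Eq.~\eqref{odd}, this proves the expansion of $\rho_{AB}$.

It remains to check the supports. By Eq.~\eqref{cg}, $\tr(\rho_0\prod_{j\in T}X_j)>0$. If $i\in T\cap A$ and $j\in T\cap B$, the string $Z_iZ_j$ has $Q=1$. Each factor $X_k$ with $k\ne i,j$ adds or removes a neutral pair. So $Z_iZ_j\prod_{k\in T\setminus\{i,j\}}X_k$ also has $Q=1$ and occurs in $\delta$. \hfill$\square$

\emph{Entries of $\delta$.} The following strings have $S_B=\{0\}$:
\begin{equation}\label{dvals}
\begin{array}{c|c|c}
\text{string}&S_A&\kappa(S_A)\\\hline
Z_{-1}X_0Z_r&\{-2\}&1/2\\
X_{-1}Z_0Z_r&\{-3,-2,0\}&1/2\\
X_{-2}Z_{-1}X_0Z_r&\{-5,-4,-2\}&15/64\\
Z_{-2}Y_{-1}Y_0Z_r&\{-4,-2,-1\}&1/8
\end{array}
\end{equation}
The first two equal $+\gamma_S$. Multiplying a string by $P_AP_B$ reverses $Q$, so those products do not occur in $\delta$.

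\emph{Even correlations of two-site blocks.} Let $G_{jk}=\mathcal G(2k-2j+1)$. For $j\in A$ and $k\in B$, we have $G_{jk}=g+O(r^{-2})$ and $G_{kj}=-g+O(r^{-2})$, with $g=1/(\pi\rt)$. Neutral monomials are minors of $G$.

Let $J$ denote all-ones matrices, and let $\partial$ be the derivative along $J$. The Schur complement gives
\[
\det\begin{pmatrix}M&gJ\\-gJ&M'\end{pmatrix}=\det M\det M'+g^2\,\partial\!\det M\;\partial\!\det M' .
\]
Thus $\ev{O_AO_B}_c=g^2\,\partial\ev{O_A}\,\partial\ev{O_B}+O(r^{-3})$ for combinations of neutral monomials. Within a block,
\begin{align*}
\ev E&=\tfrac12(1-G_{11}-G_{22}+\det G),\\
\ev D&=\tfrac12(G_{12}-G_{21})-\ev E .
\end{align*}
In the limit, $G_{11}=G_{22}=-G_{21}=3G_{12}=m$. This gives $\partial\ev D=-\partial\ev E=1-4m/3$.

The operators $\Pi^\pm\sY$ are combinations of $i\gamma_1\gamma_3$ and $i\gamma_2\gamma_4$. So $y_\pm$ is a combination of $2\times2$ determinants of cross contractions, whose leading terms cancel. Therefore
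\begin{equation}\label{eps}
\begin{gathered}
-\ev{E_AD_B}_c=(1-4m/3)^2g^2+O(r^{-3}),\\
y_\pm=O(r^{-3}).
\end{gathered}
\end{equation}

\section{Calculation of RoM}

\emph{Proof of Lemma~\ref{l:strict}.} Let $W$ be optimal for $\rho$. Since $\tau$ is magic, there is a Hermitian $F$ that is nonnegative on stabilizer states and has $\tr F\tau<0$. Put $W_\epsilon=W\otimes(1-\epsilon F)$. Its value on $\rho\otimes\tau$ exceeds $\R(\rho)$ for $\epsilon>0$. It suffices to show that $W_\epsilon$ is a witness for small $\epsilon$.

Let $\Psi$ be one of the finitely many joint stabilizer states. Its marginals are stabilizer mixtures, so $|\ev{W\otimes1}_\Psi|\le1$ and $\ev{1\otimes F}_\Psi\ge0$. If the first inequality is strict, the constraint from $\Psi$ holds for small $\epsilon$.

Otherwise $\ev{W\otimes1}_\Psi=s=\pm1$. The first marginal of $\Psi$ is proportional to the projector $\Pi$ onto a stabilizer code. It is also the uniform average of the stabilizer states in that code. Each of them must then give $W$ the value $s$. Their projectors span the Hermitian operators on the code, so $\Pi W\Pi=s\Pi$. Since $(\Pi\otimes1)\Psi=\Psi$, we obtain
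\[
\ev{W_\epsilon}_\Psi=s\,(1-\epsilon\ev{1\otimes F}_\Psi).
\]
This lies in $[-1,1]$ for small $\epsilon$. \hfill$\square$

\emph{Proof of Lemma~\ref{l:link}.} Expand the blocks above the diagonal as $\omega_{ff'}=\sum_kt_k|\phi_k\rangle\langle\psi_k|$, using links and real coefficients. There are only finitely many possible spanning sets. So for a suitable $c$, the sum of all $|t_k|$ can be kept below $\epsilon$.

The state $\chi_k=(|f,\phi_k\rangle+\operatorname{sgn}(t_k)|f',\psi_k\rangle)/\sqrt2$ superposes two members of one product basis. It is of GHZ type, hence a stabilizer state, and
\begin{align*}
2|t_k|[\chi_k]={}&|t_k|\big([f,\phi_k]+[f',\psi_k]\big)\\
&+t_k\big(|f,\phi_k\rangle\langle f',\psi_k|+\text{h.c.}\big).
\end{align*}
Move the weight $|t_k|$ from each of the two product states to $\chi_k$. No weight changes sign, so the $\ell_1$ norm is unchanged. The result is a decomposition of $\omega$ of cost $\sum_f\R(\omega_{ff})$. \hfill$\square$

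\emph{Proof of Lemma~\ref{l:two}.} The strings $XI$, $ZX$ and $ZZ$ anticommute, so $\R(\omega)\ge x+w+|u|$.

Let $\Psi_\pm$ be the stabilizer states with $ZZ=-1$ and $XX=YY=\pm1$. Let $\chi_\pm$ be those with $XZ=ZX=\pm1$ and $YY=1$. Comparing the seven moments \eqref{mom} shows that
\begin{align*}
\omega={}&a_1[00]+a_2([0{+}]+[{+}0])+a_3[{+}{+}]\\
&-a_4([01]+[10])-a_5[{-}{-}]-a_6[\Psi_-]-a_7[\chi_-],
\end{align*}
where
\begin{equation}\label{wa}
\begin{aligned}
a_7&=\tfrac12(2z-t-u+v-y),&a_6&=a_7+y,\\
a_5&=\tfrac12(x+2z-t-u-w),&a_2&=w-a_7,\\
a_4&=\tfrac12(t-3z+2u-v+w),&a_1&=z-a_2,\\
a_3&=\tfrac12(x-w+v-y).
\end{aligned}
\end{equation}
If all $a_i\ge0$, the cost is
\[
(a_2+a_3+a_5)+(a_2+a_7)+(a_1+2a_4+a_6)=x+w+u,
\]
and $u\ge0$. In the same way,
\begin{align*}
\omega={}&b_1[{+}{+}]+b_2([01]+[10])+b_3[\Psi_+]+b_4[\chi_+]\\
&-b_5[{-}{-}]-b_6[00]-b_7[11],
\end{align*}
where
\begin{equation}\label{wb}
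\begin{aligned}
b_1&=\tfrac12(x+v-y+w),&b_5&=x-b_1,\\
b_2&=\tfrac14(t-u-v-y),&b_3&=y-w,\\
b_6&=\tfrac14(v+2w-t-u-y-2z),&b_4&=w,\\
b_7&=b_6+z .
\end{aligned}
\end{equation}
If all $b_i\ge0$, the cost is
\[
(b_1+b_5)+b_4+(2b_2+b_3+b_6+b_7)=x+w-u,
\]
and $u\le0$. In both cases the lower bound is attained. \hfill$\square$

Table~\ref{tab} lists the weights in the three cases used. The smallest is $a_4$ for $\varsigma=+1$, where
\begin{align*}
2a_4&=1-\tfrac{13}{15}m-\tfrac{104}{45}m^2+\tfrac{256}{135}m^3\\
&\simeq1-0.551737-0.936658+0.489268>8\times10^{-4}.
\end{align*}

\begin{table}[h]
\caption{\label{tab}Weights from Eqs.~\eqref{wa} and \eqref{wb}. The first column of weights uses $t=1$, $x=2m/(3p)$, $z=m/p$, $u=z^2$, $v=x^2$, $w=xz$ and $y=0$. The other two use Eq.~\eqref{three}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$i$&$a_i$, $\rho_+\otimes\rho_+/p^2$&$a_i$, $\varsigma=+1$&$b_i$, $\varsigma=-1$\\\hline
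1&0.5079&0.9604&0.4027\\
2&0.3187&0.2166&0.0315\\
3&0.1996&0.5981&0.0281\\
4&0.0193&0.0004&0.1480\\
5&0.0327&0.0381&0.0178\\
6&0.1368&0.1076&0.0085\\
7&0.1368&0.3559&0.1048
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
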